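\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bcS}{\boldsymbol{\mathcal S}}
\newcommand{\ul}{\underline\lambda}
\newcommand{\hb}{\widehat\beta}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\one}{\mathbf 1}

\title{A Short Proof of Validity and Power for the Minimal Directional Perturbation Test in High-Dimensional Contextual Assortment Models}
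\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the test of Li and Shen for structural properties of the optimal assortment in a sparse contextual multinomial logit model with adaptively collected data. Their proof of validity and power uses an anti-concentration theorem for differences of Gaussian maxima, estimation rates that hold uniformly in time, a primal--dual construction, and a martingale Gaussian coupling. We give a self-contained proof that uses none of these. A translation of the Gaussian revenues shows that the policy rarely departs from the oracle assortment. The information matrix is then known up to a small constant factor, which is all that the test requires. The rest is a deterministic analysis of the terminal estimator and a Lindeberg replacement for one radial function. The argument needs weaker rate conditions, and it bounds the size by $\alpha$ with no asymptotic error term.
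\end{abstract}

\section{Introduction}\label{sec:intro}

A decision maker who learns an objective from data may want to know whether the best action has a given structure. In assortment planning, the question could be whether an optimal display contains certain products. Such a hypothesis concerns the sign of a difference between two maxima. Testing it is harder when the data come from a policy that is itself learning the objective.

Li and Shen \cite{LS} treat this problem in a high-dimensional contextual multinomial logit (MNL) model. They perturb the estimated revenues along random directions, record the smallest radius at which the null hypothesis becomes plausible, and compare that radius with a chi distribution. Their main result \cite[Theorems 4.5 and 4.6]{LS} is that the resulting p-value is asymptotically valid, and that the test is consistent under a localized signal condition. We know of no proof other than theirs.

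The main obstacle is that the offered assortment is a discontinuous function of past estimates, so the covariance of the score is random. In \cite{LS} this covariance is shown to converge at an explicit rate. That step combines the anti-concentration theorem of \cite{BFS} with a rate for every intermediate estimator. The score is then coupled to a Gaussian vector through \cite{CMU}.

Our starting point is that convergence of the covariance is unnecessary. The test has a built-in tolerance $\kappa$. A small fraction of this tolerance allows the critical radius to be enlarged, and the enlargement lowers the Gaussian tail probability by a fixed amount in every dimension. This gain pays for a small \emph{constant} relative error in the covariance. An error of that size already follows from the constraint that keeps all estimates near the pilot, so the intermediate estimators need no analysis.

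We simplify the proof in three places. First, we bound the probability of offering a non-oracle assortment by translating the revenue vector, in place of the anti-concentration theorem. Second, we work directly with an arbitrary terminal minimizer and with the observed Hessian. This removes the primal--dual construction, the uniqueness argument and the perturbation bounds for matrix square roots. Third, we use only the \emph{length} of the score, which a short Lindeberg argument controls. Size and power then follow from a single deterministic inequality, \eqref{eq:key} below.

\subsection{Related literature}

The first relevant line of work is inference on optimal assortments, studied for offline data in \cite{SCFL}. The model, the test and the localized candidate sets used here are those of \cite{LS}. We also keep three of their ideas: martingale concentration for the score and Hessian, absorption of errors into $\kappa$, and approximation of the error direction by a sampled direction. Lemma~\ref{lem:cap} is their spherical cap estimate, which we reprove for completeness.

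The second is the stability of optimizers under random costs, which includes the isolation bounds of \cite{BV} and the Gaussian near-tie bounds of \cite{BFS,Ota}. The device of summing Gaussian measures of translated optimality cones is due to Friedlander \cite{Fr}, who applies it to the assignment problem and builds on \cite{FKPS}. Lemma~\ref{lem:stab} adapts it to MNL revenues, whose coefficients vary with both the assortment and the parameter.

The third is variable selection by the lasso under the irrepresentable condition \cite{ZY}. Our cone and Schur complement arguments follow those for the linear model in \cite[Chapters 6 and 7]{BvdG}. Finally, the replacement method is Lindeberg's \cite{Lin}, and the use of a Poincar\'e inequality to enlarge a set goes back to Gromov and Milman \cite{GM}.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$, and $\one_{\cS}$ for the indicator vector of $\cS$. Subscripts by index sets select subvectors and submatrices. The Euclidean norm is $|\cdot|$. For matrices, $\|\cdot\|_2$, $\|\cdot\|_{\max}$ and $\|\cdot\|_\infty$ are the spectral norm, the largest absolute entry and the largest absolute row sum. Throughout, $N=T-1$ and $L=\log(Tp)$.

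\subsection*{Paper Organization}
Sections~\ref{sec:setup} and~\ref{sec:method} recall the model and the test, and Section~\ref{sec:theory} states the results. The theorems are proved in Section~\ref{app:main} and the lemmas in Section~\ref{app:tech}. Section~\ref{app:kappa}, which the proofs do not use, shows that $\kappa$ needs a lower bound.

\section{Problem Setup}\label{sec:setup}

There are $n\ge2$ products. In period $t\in[T]$, product $j$ has features $v_{tj}\in\RR^p$ and revenue $r_{tj}$. The outside option $0$ has $v_{t0}=0$ and $r_{t0}=0$. For an assortment $\cS\subseteq[n]$ and $j\in\cS\cup\{0\}$, let
\[
\PP_{\beta,v_t}(j\mid\cS)=\frac{\exp(v_{tj}^\top\beta)}{1+\sum_{k\in\cS}\exp(v_{tk}^\top\beta)},
\qquad
R(\cS\mid\beta,v_t,r_t)=\sum_{j\in\cS}r_{tj}\,\PP_{\beta,v_t}(j\mid\cS).
\]
Customers choose according to an unknown parameter $\beta^*$ with $s$ nonzero coordinates. Let $\bcS^K$ be the family of feasible assortments, and let $\cS_t(\beta)$ maximize $R(\cdot\mid\beta,v_t,r_t)$ over $\bcS^K$, with ties broken by a fixed rule.

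Split $\bcS^K$ into nonempty classes $\bcS_0$ and $\bcS_1$, which may depend on $(v_T,r_T)$. Write $R_\cS(\beta)=R(\cS\mid\beta,v_T,r_T)$ and $R^*_\cS=R_\cS(\beta^*)$. Given $(v_T,r_T)$, the null hypothesis says that $\bcS_0$ contains an optimal assortment:
\[
H_0:\ \Delta^*\ge0\quad\text{versus}\quad H_1:\ \Delta^*<0,
\qquad
\Delta^*:=\max_{\cS\in\bcS_0}R^*_\cS-\max_{\cS\in\bcS_1}R^*_\cS .
\]

\section{Method}\label{sec:method}

Both parts of the procedure are taken from \cite{LS}.

\subsection{Dynamic Policy}
We condition throughout on a pilot $\hb_0$ with $\|\hb_0-\beta^*\|_1\le\tau$. In period $t$ the seller offers $\cS_t=\cS_t(\hb_{t-1})$, observes the choice $i_t$, and computes
\begin{equation}\label{eq:lasso}
\hb_t\in\operatorname*{arg\,min}_{\|\beta-\hb_0\|_1\le2\tau}\big\{\ell_t(\beta)+\lambda_t\|\beta\|_1\big\},
\qquad
\ell_t(\beta)=-\sum_{t'\le t}\log\PP_{\beta,v_{t'}}(i_{t'}\mid\cS_{t'}).
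\end{equation}
The terminal penalty is $\lambda_N=C_\lambda\nu\sqrt{TL}$, where $\nu$ is the feature bound of Assumption~\ref{a:design}. Of the earlier estimates we use only that they depend on the past and lie in
\[
\cB:=\{\beta:\|\beta-\beta^*\|_1\le3\tau\}.
\]

\subsection{Inferential Procedure}
Let $\hb=\hb_N$ have support $\cI$ of size $\hat s$, and put $\hT=([\nabla^2\ell_N(\hb)]_{\cI\cI})^{-1}$. The debiased estimator $\tb$ vanishes outside $\cI$, and $\tb_\cI=\hb_\cI-\hT[\nabla\ell_N(\hb)]_\cI$. With $b_\cS=\hT^{1/2}[\nabla R_\cS(\hb)]_\cI$, the perturbed revenue gap is
\[
D(x)=\max_{\cS\in\bcS_0}\{R_\cS(\tb)+b_\cS^\top x\}-\max_{\cS\in\bcS_1}\{R_\cS(\tb)+b_\cS^\top x\},
\qquad x\in\RR^{\hat s}.
\]
Fix $\epsilon\in(0,1)$ and $\kappa>0$. Given the data, draw independent uniform unit vectors $\zeta_1,\dots,\zeta_m\in\RR^{\hat s}$, where $m$ may depend on $\hat s$. Define
\begin{gather*}
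\cU_T=\inf\Big\{a\ge0:\max_{i\le m}D(a\zeta_i)\ge-\kappa\Big\},
\qquad
p_m=\big(\bar F_{\chi^2_{\hat s}}(\cU_T^2)+\delta_m\big)\wedge1,\\
\delta_m=\exp\Big\{-m\sqrt{\pi/(8\hat s)}\,(2\epsilon/\pi)^{\hat s-1}\Big\}.
\end{gather*}
Here $\bar F$ is the upper tail function and $\inf\varnothing=\infty$. We set $p_m=1$ if $\hT$ is undefined. The test rejects when $p_m\le\alpha$.

\section{Theory}\label{sec:theory}

\subsection{Stability of the adaptive policy}

The assumptions are those of \cite{LS}. Let $\cH_t$ be the history through period $t$, including the pilot. Let $\Sigma_t(\beta)$ be the covariance matrix of $v_{ti}$ when $i\sim\PP_{\beta^*,v_t}(\cdot\mid\cS_t(\beta))$, and put $\Sigma^*=\EE\Sigma_t(\beta^*)$.

\begin{assumption}\label{a:iid}
The pairs $(v_t,r_t)$ are identically distributed, and $v_t$, $r_t$, $\cH_{t-1}$ are independent. Given these three, $i_t$ has law $\PP_{\beta^*,v_t}(\cdot\mid\cS_t)$.
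\end{assumption}

\begin{assumption}\label{a:design}
We have $\lambda_{\min}(\Sigma^*)\ge\ul>0$ and $\|v_{tj}\|_\infty\le\nu$. For $\beta\in\cB$ and $\cS\in\bcS^K$, the ratio of any two of the probabilities $\PP_{\beta,v_t}(j\mid\cS)$, $j\in\cS\cup\{0\}$, is at most $\rho$.
\end{assumption}

\begin{assumption}\label{a:rev}
The revenues satisfy $r_t\sim N(\mu_r,\sigma_r^2I_n)$. Put $\bar\mu=\|\mu_r\|_\infty\vee\sigma_r\sqrt{2\log(2nT^2)}$. Every feasible assortment has $K$ products, and one of the following holds.
\begin{enumerate}
\item[(1)] All $K$-subsets are feasible and $\rho\le2$. In this case $C_n=K^3\bar\mu\nu\sigma_r^{-1}\sqrt{\log n}$.
\item[(2)] Distinct feasible assortments share at most $(K/\rho^2-1)\vee0$ products. In this case $C_n=K(K/\rho^2\vee1)\bar\mu\nu\sigma_r^{-1}\sqrt{\log n}$.
\end{enumerate}
\end{assumption}

A Gaussian tail bound gives $\PP(\|r_t\|_\infty>2\bar\mu)\le T^{-2}$. The following lemma is the only place where the combinatorics of $\bcS^K$ enters. It is proved in Section~\ref{app:stab}.

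\begin{lemma}[Stability of the offered assortment]\label{lem:stab}
Suppose Assumptions~\ref{a:iid}--\ref{a:rev} hold and $\nu\tau\le1/6$. There is an absolute constant $C_0$ such that, for every $\beta\in\cB$,
\[
\PP\{\cS_t(\beta)\ne\cS_t(\beta^*)\mid v_t\}\le C_0C_n\tau+T^{-2}.
\]
\end{lemma}

Two further assumptions allow the terminal estimator to find the large coefficients.

\begin{assumption}\label{a:signal}
There is a set $\cI_*$ of size $s_*\ge1$ with $\min_{j\in\cI_*}|\beta_j^*|\ge C_\beta\nu\sqrt{s_*L/(\ul^2T)}$. We write $\eta_T=\|\beta^*_{\cI_*^c}\|_1$.
\end{assumption}

\begin{assumption}\label{a:inc}
For some $\gamma_0\in(0,1]$, we have $\|\Sigma^*_{\cI_*^c\cI_*}(\Sigma^*_{\cI_*\cI_*})^{-1}\|_\infty\le1-\gamma_0$.
\end{assumption}

\subsection{Testing Validity and Power}

For $k=0,1$, the nearly optimal members of $\bcS_k$ form the class
\[
\bar\bcS_k=\Big\{\cS\in\bcS_k:\ R^*_\cS\ge\max_{\cS'\in\bcS_k}R^*_{\cS'}-18\nu s_*\bar\mu\sqrt{\log T/(T\ul)}\Big\}.
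\]
The local gradient scale, the revenue error scale and the estimation rate are
\[
\sigma=\max_{\cS\in\bar\bcS_0\cup\bar\bcS_1}\big|[\nabla R_\cS(\beta^*)]_{\cI_*}\big|,
\qquad
\omega_T=\frac{\sigma}{\sqrt{T\ul}},
\qquad
e_T=\frac{\nu s_*}{\ul}\sqrt{\frac LT}.
\]
As in \cite{LS}, we take
\[
m\ge\log(2/\alpha)\sqrt{8\hat s/\pi}\,\{\pi/(2\epsilon)\}^{\hat s-1},
\]
so that $\delta_m\le\alpha/2$. Define $q>0$ by $\bar F_{\chi^2_{s_*}}(q^2)=\alpha-\delta_m$, with $\delta_m$ evaluated at $\hat s=s_*$. Markov's inequality gives $q\le\sqrt{2s_*/\alpha}$.

\begin{theorem}[Validity]\label{thm:size}
Fix $\alpha,\epsilon,\theta\in(0,1)$. Let Assumptions~\ref{a:iid}--\ref{a:inc} hold with $C_\lambda\ge20/\gamma_0$ and $C_\beta>10C_\lambda$. There is a constant $c>0$, depending only on $(\alpha,\theta,\gamma_0,C_\lambda)$, with the following property. Suppose that $\|r_T\|_\infty\le2\bar\mu$ and
\begin{gather}
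\frac{e_T}{c}\le\tau\le\frac{c\,\ul}{C_n\nu^2s_*},\label{eq:C1}\\
\eta_T+\nu e_T^2\le\frac{c\,\sigma\sqrt{\ul}}{\bar\mu\nu^3\sqrt{s_*T}},\label{eq:C2}\\
\kappa\ge(2\epsilon q+\theta\sqrt{s_*})\,\omega_T.\label{eq:kappa}
\end{gather}
If $\Delta^*\ge0$, then $\PP_{\beta^*}(p_m\le\alpha\mid v_T,r_T)\le\alpha$.
\end{theorem}

The proof is in Section~\ref{app:size}. The bound is uniform over all null parameters satisfying the assumptions, and the restriction on $r_T$ fails with probability at most $T^{-2}$.

\begin{remark}[Rate conditions]
The hypotheses of \cite[Theorem 4.5]{LS} include, for a large $C$ and a small $c'$,
\[
C\,\frac{\nu s}{\ul}\sqrt{\frac LT}\le\tau\le\frac{c'\ul^2}{C_n\nu^4s^2},
\qquad
T\ge\frac{C\,C_n^2\nu^{10}\bar\mu^2s^2s_*^3L^2}{\sigma^2\ul^5},
\qquad
\eta_T\le\frac{c'\sigma\sqrt{\ul}}{\bar\mu\nu^3\sqrt{s_*T}}.
\]
We have $s_*\le s$. Also $\ul\le\nu^2$, because a diagonal entry of $\Sigma^*$ is at most $\nu^2$, and $\nu\le C_n$, because $\bar\mu\sigma_r^{-1}\sqrt{\log n}\ge2\log2$. Hence the first condition implies \eqref{eq:C1}. The second gives $T\ge C\nu^{12}\bar\mu^2s_*^5L^2/(\sigma^2\ul^5)$, which together with the third implies \eqref{eq:C2}. The other rate conditions of \cite{LS} are not needed.
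\end{remark}

\begin{remark}[The tolerance]\label{rem:kappa}
The prescription in \cite{LS} is $\kappa\asymp\omega_T\sqrt{s_*}$, which is also the order of the right side of \eqref{eq:kappa}. The implied constant is left unspecified there. It cannot be arbitrarily small: the proof in \cite{LS} absorbs into $\kappa/2$ a directional error whose leading bound is $2\epsilon q\omega_T$, and Section~\ref{app:kappa} shows that validity can fail for a small constant. Condition \eqref{eq:kappa} makes the requirement explicit, and lets $\kappa$ come arbitrarily close to $2\epsilon q\omega_T$.
\end{remark}

The second theorem, proved in Section~\ref{app:power}, is the power statement of \cite[Theorem 4.6]{LS}.

\begin{theorem}[Power]\label{thm:power}
Let $T\to\infty$ under the conditions of Theorem~\ref{thm:size}, with $\kappa=O(\omega_T\sqrt{s_*})$. If $\Delta^*/(\omega_T\sqrt{s_*})\to-\infty$, then $\PP_{\beta^*}(p_m\le\alpha\mid v_T,r_T)\to1$.
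\end{theorem}

\section{Conclusion}

The perturbation test is valid because the policy seldom leaves the oracle assortment and the tolerance absorbs the resulting distortion. How fast the policy learns plays no role. In particular, both theorems hold for any rule that selects its working parameter from $\cB$ using past data, provided the terminal estimator is \eqref{eq:lasso}.

\appendix
\renewcommand{\thesection}{S.\arabic{section}}

\section{Proofs of Main Theorems}\label{app:main}

Apart from elementary calculus and convexity, we use three textbook inequalities \cite{Az,BLM}.
\begin{itemize}
\item (Azuma--Hoeffding.) A sum of $N$ martingale differences, each bounded in absolute value by $B$, exceeds $x$ in absolute value with probability at most $2\exp\{-x^2/(2NB^2)\}$.
\item (Gaussian maximum.) If $Z\sim N(0,I_n)$, then $\EE\|Z\|_\infty\le\sqrt{2\log(2n)}$.
\item (Gaussian Poincar\'e.) If $Z$ is standard Gaussian and $g$ is Lipschitz, then $\operatorname{Var}g(Z)\le\EE|\nabla g(Z)|^2$.
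\end{itemize}

We fix $(v_T,r_T)$, which does not affect the law of the earlier data. Constants in $O(\cdot)$ and $\lesssim$ depend only on $(\alpha,\gamma_0,C_\lambda)$, and never on $c$ or $\theta$. We take $c$ as small as needed. Write $I=\cI_*$ and $\bar\ell=\ell_N/N$, and let $\beta^\circ$ equal $\beta^*$ on $I$ and zero elsewhere.

Derivatives of $\bar\ell$ beyond the first, and all derivatives of $R_\cS$, are averages of joint cumulants of the features and revenue of the chosen item. For variables bounded by $B_1,B_2,B_3$, a covariance is at most $B_1B_2$ in absolute value and a third cumulant is at most $2B_1B_2B_3$. Thus, for all $\beta$,
\begin{equation}\label{eq:deriv}
|\partial_{jk}\bar\ell|\le\nu^2,\qquad|\partial_{jkl}\bar\ell|\le2\nu^3,\qquad
|\partial_jR_\cS|\le2\bar\mu\nu,\qquad|\partial_{jk}R_\cS|\le4\bar\mu\nu^2.
\end{equation}
In particular $\sigma\le2\bar\mu\nu\sqrt{s_*}$. Using $\ul\le\nu^2$ and $\nu\le C_n$, conditions \eqref{eq:C1} and \eqref{eq:C2} give
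\begin{gather}
\sqrt{L/T}\le\nu e_T\le\nu\tau\le C_n\tau\le c\ul/(\nu^2s_*)\le c,\label{eq:F1}\\
\eta_T+\nu e_T^2\le\frac{2c\sqrt{\ul}}{\nu^2\sqrt T}\le\frac{2c}{\nu\sqrt T}\le2ce_T.\label{eq:F2}
\end{gather}
By \eqref{eq:F1}, $T$ is large when $c$ is small, and $T/N=1+O(c)$. The normalized score and the normalized error are
\[
W=(N\Sigma^*_{II})^{-1/2}[\nabla\ell_N(\beta^*)]_I,
\qquad
w=\hT^{-1/2}[\beta^*-\tb]_\cI .
\]

\subsection{Proof of Theorem~\ref{thm:size} (Validity)}\label{app:size}

The proof rests on four lemmas, all under the conditions of the theorem. Their proofs are in Section~\ref{app:tech}.

\begin{lemma}[Terminal estimator]\label{lem:est}
There is an event $\cG$ with $\PP(\cG^c)\le4T^{-2}$ on which $\cI=I$ and
\begin{gather*}
\|\hb-\beta^\circ\|_1+\|\tb-\beta^\circ\|_1\lesssim e_T,
\qquad
(1-O(c))N\Sigma^*_{II}\preceq\hT^{-1}\preceq(1+O(c))N\Sigma^*_{II},\\
|w|=(1+O(c))|W|+O(c)\sqrt{s_*}.
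\end{gather*}
\end{lemma}

\begin{lemma}[Perturbed revenue gap]\label{lem:gap}
On $\cG$, whenever $|x-w|\le6\sqrt{s_*\log T}$,
\begin{equation}\label{eq:key}
|D(x)-\Delta^*|\le\omega_T\big\{(2+O(c))\,|x-w|+O(c)\big\}.
\end{equation}
\end{lemma}

\begin{lemma}[Length of the score]\label{lem:tail}
Let $h=\theta\sqrt{s_*}/10$. Then $\EE|W|^2\le2s_*$ and
\[
\PP(|W|>q+2h)\le\alpha-\delta_m-4T^{-2}.
\]
\end{lemma}

\begin{lemma}[Sampled directions]\label{lem:cap}
For a fixed unit vector $e\in\RR^{s_*}$, the probability that $|\zeta_i-e|>\epsilon$ for all $i\le m$ is at most $\delta_m$.
\end{lemma}

On $\cG$ the test rejects if and only if $\cU_T\ge q$. Suppose that $\cG$ occurs, that $|W|\le q+2h$, and that some $\zeta_i$ lies within $\epsilon$ of $w/|w|$. (If $w=0$, use any fixed unit vector.) The directions are drawn independently given the data, so these three requirements fail with total probability at most
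\[
4T^{-2}+(\alpha-\delta_m-4T^{-2})+\delta_m=\alpha.
\]
Since $q\lesssim\sqrt{s_*}$, Lemma~\ref{lem:est} gives $|w|<q+3h$ for small $c$. The radius $a=(|w|-3h)_+$ therefore satisfies $a<q$ and
\[
|a\zeta_i-w|\le\epsilon a+(|w|-a)\le\epsilon q+3h.
\]
The right side is $O(\sqrt{s_*})$, so \eqref{eq:key} applies. As $\Delta^*\ge0$, we obtain
\[
D(a\zeta_i)\ge-\omega_T\big\{2\epsilon q+6h+O(c)\sqrt{s_*}\big\}\ge-\omega_T(2\epsilon q+\theta\sqrt{s_*})\ge-\kappa.
\]
Hence $\cU_T\le a<q$, and the test does not reject. \qed

\subsection{Proof of Theorem~\ref{thm:power} (Power)}\label{app:power}

Write $\Delta^*=-A\,\omega_T\sqrt{s_*}$ and $M=(A/10)\wedge\sqrt{\log T}$, so that $M\to\infty$. By Lemmas~\ref{lem:est} and~\ref{lem:tail} and Markov's inequality, the event $\cG\cap\{|W|\le M\sqrt{s_*}\}$ has probability at least $1-4T^{-2}-2M^{-2}$. On this event, for large $T$, every $x$ with $|x|\le q$ satisfies $|x-w|\le3M\sqrt{s_*}$. Then \eqref{eq:key} gives
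\[
D(x)\le(-A+7M)\,\omega_T\sqrt{s_*}\le-\tfrac3{10}A\,\omega_T\sqrt{s_*}<-\kappa .
\]
Thus $\cU_T\ge q$, and the test rejects. \qed

\section{Proofs of Technical Results}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:stab}}\label{app:stab}

Fix $v_t$ and drop the index $t$. For $\beta\in\cB$, put $U(A)=\sum_{j\in A}\exp(v_j^\top\beta)$. The probability of a purchase from $\cS$ is $\pi_\beta(\cS)=U(\cS)/\{1+U(\cS)\}$.

Let $\cS\ne\cS'$ be feasible and $k=|\cS\cap\cS'|$. Assumption~\ref{a:design} gives
\[
\frac{U(\cS)}{U(\cS\setminus\cS')}\le1+\frac{\rho k}{K-k}\le\Gamma,
\]
where $\Gamma=2K$ in case (1) and $\Gamma=2(K/\rho^2\vee1)$ in case (2). For the latter case, note that either $k=0$ or $K\ge\rho^2(k+1)$, and the second possibility implies $\rho k\le K$ and $K-k\ge\rho^2$. By symmetry $U(\cS\cap\cS')\le(1-\Gamma^{-1})\min\{U(\cS),U(\cS')\}$, and so
\begin{equation}\label{eq:overlap}
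\frac{U(\cS\cap\cS')}{1+U(\cS')}\le(1-\Gamma^{-1})\,\pi_\beta(\cS).
\end{equation}

Set $z=25\Gamma\bar\mu\nu\tau$. Call $r$ \emph{safe for $\beta$} if some $\cS$ is optimal under $\beta$ for the lowered revenues $r-z\one_\cS$. Adding back $z\one_\cS$ raises the revenue of $\cS$ by $z\pi_\beta(\cS)$, and that of $\cS'$ by $z$ times the left side of \eqref{eq:overlap}. For such an $\cS$, therefore,
\begin{equation}\label{eq:margin}
R(\cS\mid\beta,v,r)-R(\cS'\mid\beta,v,r)\ge z\pi_\beta(\cS)/\Gamma>0\qquad\text{for all }\cS'\ne\cS.
\end{equation}

Let $A_\cS$ be the set of revenue vectors for which $\cS$ is optimal under $\beta$. These sets cover $\RR^n$, and their translates $A_\cS+z\one_\cS$ are disjoint by \eqref{eq:margin}. With $Z=(r-\mu_r)/\sigma_r$, a change of variables and $e^{-x}\ge1-x$ give
\begin{align*}
\PP(r\text{ is safe for }\beta)
&=\sum_\cS\EE\Big[\one\{r\in A_\cS\}\exp\Big(-\frac{z\,\one_\cS^\top Z}{\sigma_r}-\frac{Kz^2}{2\sigma_r^2}\Big)\Big]\\
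&\ge1-\frac{Kz}{\sigma_r}\,\EE\|Z\|_\infty-\frac{Kz^2}{2\sigma_r^2}.
\end{align*}
So $r$ is unsafe with probability $O(Kz\sigma_r^{-1}\sqrt{\log n})=O(C_n\tau)$, with absolute constants. (This bound is trivial when $z>\sigma_r$.)

Now suppose that $\|r\|_\infty\le2\bar\mu$ and that $r$ is safe for both $\beta$ and $\beta^*$, with optimal assortments $\cS$ and $\cS^*$. The choice probabilities under the two parameters agree within a factor $e^{6\nu\tau}\le1+12\nu\tau$. Switching between the parameters thus changes the revenue of $\cS$ by at most $24\bar\mu\nu\tau\,\pi_\beta(\cS)$, and that of $\cS^*$ by at most $24\bar\mu\nu\tau\,\pi_{\beta^*}(\cS^*)$. If $\cS\ne\cS^*$, adding the two instances of \eqref{eq:margin} yields
\[
25\bar\mu\nu\tau\,\{\pi_\beta(\cS)+\pi_{\beta^*}(\cS^*)\}\le24\bar\mu\nu\tau\,\{\pi_\beta(\cS)+\pi_{\beta^*}(\cS^*)\},
\]
which is impossible. A union bound finishes the proof. \qed

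\subsection{Proof of Lemma~\ref{lem:est}}

The score $\nabla\ell_N(\beta^*)$ is a sum of martingale differences with entries bounded by $2\nu$. The Hessian is $\nabla^2\ell_N(\beta^*)=\sum_{t\le N}\Sigma_t(\hb_{t-1})$, and its summands have entries bounded by $\nu^2$. The estimate $\hb_{t-1}\in\cB$ is $\cH_{t-1}$-measurable, so Lemma~\ref{lem:stab} and \eqref{eq:F1} give
\begin{equation}\label{eq:condcov}
\big\|\EE\{\Sigma_t(\hb_{t-1})\mid\cH_{t-1}\}-\Sigma^*\big\|_{\max}\le2\nu^2(C_0C_n\tau+T^{-2})=O(c)\,\ul/s_*.
\end{equation}
Apply Azuma--Hoeffding to each entry of the score and of the conditionally centered Hessian, at levels $4\nu\sqrt{NL}$ and $4\nu^2\sqrt{NL}$. Let $\cG$ be the event that no level is exceeded. Then $\PP(\cG^c)\le2(p+p^2)e^{-2L}\le4T^{-2}$. By \eqref{eq:deriv}, moving from $\beta^*$ to a point of $\cB$ changes each entry of $\nabla^2\bar\ell$ by at most $6\nu^3\tau$. Using \eqref{eq:F1} again, we have on $\cG$
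\begin{equation}\label{eq:good}
\|\nabla\bar\ell(\beta^*)\|_\infty\le4\nu\sqrt{L/N},
\qquad
\sup_{\beta\in\cB}\|\nabla^2\bar\ell(\beta)-\Sigma^*\|_{\max}=O(c)\,\ul/s_*.
\end{equation}
The rest of the proof is deterministic. Put $J=I^c$, $u=\hb-\beta^\circ$ and $\Lambda=\lambda_N/N$, so that $C_\lambda\nu\sqrt{L/N}\le\Lambda\le2C_\lambda\nu\sqrt{L/T}$.

\medskip\noindent\emph{Step 1: the rate.}
By \eqref{eq:F2} we have $\eta_T\le\tau$, so $\beta^\circ$ is feasible in \eqref{eq:lasso}. Also
\[
\|\nabla\bar\ell(\beta^\circ)\|_\infty\le4\nu\sqrt{L/N}+\nu^2\eta_T\le5\nu\sqrt{L/N}\le\gamma_0\Lambda/4.
\]
Integrating the Hessian from $\beta^\circ$ to $\hb$ gives
\begin{equation}\label{eq:lin}
\nabla\bar\ell(\hb)=\Sigma^*u+\xi,\qquad\|\xi\|_\infty\le\gamma_0\Lambda/4+O(c)\,\ul\|u\|_1/s_*.
\end{equation}
Convexity of $\bar\ell$ and first-order optimality of $\hb$ against $\beta^\circ$ give
\[
-\tfrac14\Lambda\|u\|_1\le u^\top\nabla\bar\ell(\beta^\circ)\le u^\top\nabla\bar\ell(\hb)\le\Lambda(\|u_I\|_1-\|u_J\|_1).
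\]
The outer terms show that $\|u\|_1\le3\|u_I\|_1\le3\sqrt{s_*}|u|$. The last inequality and \eqref{eq:lin} then give
\[
\ul|u|^2\le u^\top\Sigma^*u\le(\Lambda+\|\xi\|_\infty)\|u\|_1\le4\Lambda\sqrt{s_*}|u|+O(c)\,\ul|u|^2.
\]
Consequently
\begin{equation}\label{eq:rate}
|u|\le5\Lambda\sqrt{s_*}/\ul,\qquad\|u\|_1\le15\Lambda s_*/\ul\lesssim e_T,\qquad\|\xi\|_\infty\le\gamma_0\Lambda/3.
\end{equation}

\medskip\noindent\emph{Step 2: the support.}
Since $e_T\le c\tau$, we have $\|\hb-\hb_0\|_1\le\tau+O(e_T)<2\tau$. The constraint is inactive, so $\Sigma^*u+\xi+\Lambda z=0$ for a subgradient $z$ of $\|\cdot\|_1$ at $\hb$. Let $Q=\Sigma^*_{JI}(\Sigma^*_{II})^{-1}$. Subtracting $Q$ times the $I$-rows from the $J$-rows gives
\[
(\Sigma^*_{JJ}-Q\Sigma^*_{IJ})u_J+(\xi_J-Q\xi_I)+\Lambda(z_J-Qz_I)=0.
\]
Take the inner product with $u_J=\hb_J$. The Schur complement is positive semidefinite, $u_J^\top z_J=\|u_J\|_1$, and $\|Q\|_\infty\le1-\gamma_0$. Hence $(\gamma_0\Lambda-2\|\xi\|_\infty)\|u_J\|_1\le0$, and \eqref{eq:rate} forces $\hb_J=0$. By \eqref{eq:rate} and $C_\beta>10C_\lambda$, we also have $|u|<\min_{j\in I}|\beta_j^*|$. Thus $\cI=I$.

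\medskip\noindent\emph{Step 3: the Newton correction.}
By \eqref{eq:good}, $\|\hT^{-1}/N-\Sigma^*_{II}\|_2=O(c)\ul$, which proves the matrix inequalities. The correction $[\tb-\hb]_I=N\Lambda\hT z_I$ has $\ell_1$ norm at most $2\Lambda s_*/\ul\lesssim e_T$. Since $u$ is supported on $I$, the definition of $\tb$ gives
\[
w=\hT^{1/2}\big[\nabla\ell_N(\hb)-\nabla^2\ell_N(\hb)u\big]_I .
\]
By Taylor's theorem and \eqref{eq:deriv}, each entry of the bracket is within $N\nu^3\|u\|_1^2$ of the corresponding entry of $\nabla\ell_N(\beta^\circ)$. That entry is within $N\nu^2\eta_T$ of the entry of $\nabla\ell_N(\beta^*)$. By \eqref{eq:F2}, the total error is $O(c)\sqrt{N\ul}$ per entry. Therefore
\[
|w|=\big|\hT^{1/2}[\nabla\ell_N(\beta^*)]_I\big|+O(c)\sqrt{s_*}=(1+O(c))|W|+O(c)\sqrt{s_*},
\]
where the last step uses the matrix inequalities. \qed

\subsection{Proof of Lemma~\ref{lem:gap}}

Expand $R_\cS(\beta^\circ)$ and $R_\cS(\tb)$ about $\hb$. The difference of the linear terms is $b_\cS^\top w$. By \eqref{eq:deriv}, the remainders are $O(\bar\mu\nu^2e_T^2)$ and $|R_\cS(\beta^\circ)-R^*_\cS|\le2\bar\mu\nu\eta_T$. Condition \eqref{eq:C2} gives $\bar\mu\nu(\eta_T+\nu e_T^2)\le c\,\omega_T$. Hence, uniformly in $\cS$ and $x$,
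\begin{equation}\label{eq:expand}
R_\cS(\tb)+b_\cS^\top x=R^*_\cS+b_\cS^\top(x-w)+O(c)\,\omega_T.
\end{equation}
Next, \eqref{eq:deriv}, \eqref{eq:C2} and $e_T\ge\sqrt{\ul}/(\nu^2\sqrt T)$ give
\[
\big|[\nabla R_\cS(\hb)-\nabla R_\cS(\beta^*)]_I\big|\lesssim\sqrt{s_*}\,\bar\mu\nu^2e_T\le c\,\sigma.
\]
Since $\|\hT^{1/2}\|_2\le(1+O(c))/\sqrt{T\ul}$, it follows that
\[
|b_\cS|\le(1+O(c))\,\omega_T\ \text{ on }\bar\bcS_0\cup\bar\bcS_1,
\qquad
|b_\cS|\le3\bar\mu\nu\sqrt{s_*/(T\ul)}\ \text{ on }\bcS^K.
\]

Let $y=x-w$ and $M_k=\max_{\bcS_k}R^*_\cS$. If $\cS\in\bcS_k\setminus\bar\bcS_k$, the second bound and $|y|\le6\sqrt{s_*\log T}$ give $R^*_\cS+b_\cS^\top y\le M_k$. The class $\bar\bcS_k$ contains a maximizer of $R^*_\cS$ over $\bcS_k$, so the first bound gives
\[
\Big|\max_{\cS\in\bcS_k}(R^*_\cS+b_\cS^\top y)-M_k\Big|\le(1+O(c))\,\omega_T|y|,\qquad k=0,1.
\]
Together with \eqref{eq:expand}, this proves \eqref{eq:key}. \qed

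\subsection{Proof of Lemma~\ref{lem:tail}}

Write $W=\sum_{t\le N}X_t$ as the sum of its martingale increments, and let $V_t=\EE(X_tX_t^\top\mid\cH_{t-1})$. By \eqref{eq:condcov} and \eqref{eq:F1},
\[
\|NV_t-I_{s_*}\|_2=O(c),\qquad|X_t|\le2\nu\sqrt{s_*/(N\ul)}=O(c)\sqrt{s_*}.
\]
Thus $\EE|W|^2\le2s_*$ and $\sum_t\EE|X_t|^3=O(c)s_*^{3/2}$. Let $Z_1,\dots,Z_N$ be i.i.d.\ $N(0,I_{s_*}/N)$, independent of the data, and put $Z=\sum_tZ_t$. Then $\sum_t\EE|Z_t|^3\lesssim s_*^{3/2}/\sqrt N=O(c)s_*^{3/2}$.

Fix a smooth nondecreasing $\psi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For any $y\ge h>0$, let $f(x)=\psi\{(|x|-y)/h\}$. For $k\le3$, the $k$th derivative of $|x|$ along a unit direction is at most $3|x|^{1-k}$ in absolute value. As $f$ vanishes for $|x|\le h$, its $k$th directional derivatives are $O(h^{-k})$, whatever the dimension.

With $Y_t=\sum_{t'<t}X_{t'}+\sum_{t'>t}Z_{t'}$, we have $f(W)-f(Z)=\sum_t\{f(Y_t+X_t)-f(Y_t+Z_t)\}$. Expand each term about $Y_t$ and condition on $\cH_{t-1}$ and $(Z_{t'})_{t'>t}$. The linear terms have mean zero. The quadratic terms contribute $\frac12\operatorname{tr}\{\nabla^2f(Y_t)(V_t-I_{s_*}/N)\}=O(c)s_*/(Nh^2)$. Adding the cubic remainders and summing over $t$,
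\begin{equation}\label{eq:lindeberg}
|\EE f(W)-\EE f(Z)|\lesssim c\,\big(s_*/h^2+s_*^{3/2}/h^3\big).
\end{equation}
Take $h=\theta\sqrt{s_*}/10$ and $y=q+h$. Put $\alpha_1=\PP(|Z|>q)=\alpha-\delta_m$ and $\alpha_2=\PP(|Z|>q+h)$. Then \eqref{eq:lindeberg} gives
\[
\PP(|W|>q+2h)\le\alpha_2+O(c/\theta^3).
\]

It remains to bound $\alpha_1-\alpha_2$ from below. Apply the Poincar\'e inequality to $g(x)=(|x|-q)_+\wedge h$. With $Z'$ an independent copy of $Z$,
\[
h^2(1-\alpha_1)\alpha_2\le\tfrac12\EE\{g(Z)-g(Z')\}^2=\operatorname{Var}g(Z)\le\EE|\nabla g(Z)|^2=\alpha_1-\alpha_2 .
\]
So $\alpha_2\le\alpha_1/\{1+h^2(1-\alpha_1)\}$. Since $h\ge\theta/10$ and $\alpha/2\le\alpha_1\le\alpha$, we get $\alpha_1-\alpha_2\ge\alpha(1-\alpha)\theta^2/400$. For small $c$, this exceeds the error $O(c/\theta^3)+4T^{-2}$. \qed

\subsection{Proof of Lemma~\ref{lem:cap}}

Write $d=s_*$. If $d=1$, the probability is $2^{-m}\le e^{-m\sqrt{\pi/8}}=\delta_m$. If $d\ge2$, the angle between $\zeta_i$ and $e$ has density $k_d\sin^{d-2}\phi$ on $[0,\pi]$, where
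\[
k_d=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}\ge\frac{d-1}{\sqrt{2\pi d}}.
\]
The inequality is the log-convexity bound $\Gamma((d+1)/2)^2\le\Gamma(d/2)\Gamma(d/2+1)$ for the gamma function. A chord is no longer than its arc, and $\sin\phi\ge2\phi/\pi$ on $[0,1]$. Hence
\[
\PP(|\zeta_i-e|\le\epsilon)\ge k_d\int_0^\epsilon(2\phi/\pi)^{d-2}\,d\phi\ge\sqrt{\pi/(8d)}\,(2\epsilon/\pi)^{d-1}.
\]
Independence and $1-x\le e^{-x}$ complete the proof. \qed

\section{Necessity of a Lower Bound on the Tolerance}\label{app:kappa}

This section supports Remark~\ref{rem:kappa}. Take $p=2$, $n=4$ and $K=1$, with all singletons feasible and $\bcS_0=\{\{4\}\}$. Let $r_t\sim N(0,I_4)$, and in every period let the four feature vectors be $(1,0)$, $(0,1)$, $(-1,-1)$ and $(0,0)$. Take $\beta^*\in[1,2]^2$, $\hb_0=\beta^*$ and $\tau=T^{-1/4}$, and fix an admissible $m$. Each singleton is optimal with probability at least $1/16$, so $\ul\asymp1$. All five assumptions hold for large $T$, with $s=s_*=2$ and $C_n\asymp\sqrt{\log T}$.

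Consider the terminal revenues with $r_{T4}\in[1,2]$ for which some $\beta^*\in[1,2]^2$ gives
\[
R^*_{\{1\}}=R^*_{\{2\}}=R^*_{\{4\}}\ge R^*_{\{3\}}\ge R^*_{\{4\}}-T^{-3/4}.
\]
Given $r_{T4}$, the pair $(r_{T1},r_{T2})$ ranges over a square of side $\asymp1$, and $r_{T3}$ over an interval of length $\asymp T^{-3/4}$. This set of revenues has probability $\asymp T^{-3/4}$, too large to be an exceptional set of probability $O(T^{-1})$. On it, $H_0$ holds for the indicated $\beta^*$, and $\sigma\asymp1$. The rate conditions of \cite{LS} are met, and \eqref{eq:C1} and \eqref{eq:C2} hold with $c\to0$.

Here $b_{\{4\}}=0$. For $j\le3$, the gradient $\nabla R_{\{j\}}(\hb)$ is a positive multiple, of order one, of the $j$th feature vector, and these three vectors positively span the plane. So \eqref{eq:expand} gives a constant $c_1>0$ such that, on $\cG$ and uniformly in $x$,
\[
\sqrt T\,D(x)\le-c_1|x-w|+o(1).
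\]
Let $\kappa=c_\kappa/\sqrt T$, which has the order $\omega_T\sqrt{s_*}$. For large $T$ the test rejects on $\cG$ unless one of the $m$ rays passes within $2c_\kappa/c_1$ of $w$. Given the data, this has probability at most $1\wedge\{2mc_\kappa/(c_1|w|)\}$. By Lemma~\ref{lem:est} and \eqref{eq:lindeberg}, $|w|$ converges in law to $|Z|$ with $Z\sim N(0,I_2)$, and $\EE|Z|^{-1}<\infty$. The rejection probability is therefore at least $1-O(mc_\kappa)-o(1)$, which exceeds $\alpha$ when $c_\kappa$ is small.

\end{document}
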